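\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sec}{\mathbb{S}ec}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[On the cones and the Cox ring of spaces of complete skew-forms]{On the cones and the Cox ring of spaces of complete skew-forms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

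\begin{abstract}
The space of complete skew-forms is the iterated blow-up of a projective space of skew-symmetric matrices along its rank loci. Using the theory of spherical varieties, A. Massarenti determined its effective cone, its nef cone and minimal generators of its Cox ring, and identified this ring with the coordinate ring of a spinor variety when the Picard rank is two. We give a short self-contained proof of this theorem, valid in every characteristic. The tools are Gaussian elimination and a comparison of leading monomials. Spherical varieties, representation theory and straightening laws are not used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \textit{complete skew-form} records how a skew-form of maximal rank degenerates: it consists of a non-zero skew-form, a second one on the kernel of the first, and so on until the kernel has dimension at most one, each form being taken up to a scalar. M. Thaddeus \cite{Tha99} showed that their moduli space $\A(n)$, for a vector space $V$ of dimension $n+1$, is obtained from $\PP(\bigwedge^2V)$ by blowing up the loci of forms of rank at most $2,4,6,\dots$ in turn. As in \cite{Ma20} we work with this model.

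The birational contractions of a variety with finitely generated Cox ring are governed by that ring \cite{HK00}. Accordingly, A. Massarenti based the study of the birational geometry of $\A(n)$ on a description of its Cox ring and of its cones of divisors \cite[Theorem 1.1]{Ma20}. Our purpose is to prove this result by elementary means.

Let $Z=(z_{i,j})$ be the generic skew-symmetric matrix with rows and columns numbered $1,\dots,n+1$. For a non-empty set $I$ of indices of even cardinality, let $\pf_I$ be the corresponding principal sub-Pfaffian, $D_I\subset\A(n)$ the strict transform of $\{\pf_I=0\}$, and $T_I$ the canonical section of $D_I$. We write $D_{2k}$ for $D_I$ when $I$ consists of the last $2k$ indices. Let $E_h$ be the exceptional divisor of the $h$-th blow-up and $S_h$ its canonical section. Theorems \ref{cones}, \ref{gen} and \ref{spin} together give the following statement.

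\begin{thm}[Massarenti]\label{main}
Let $n\geq 2$. If $n$ is odd then
$$\Eff(\A(n))=\langle E_1,\dots,E_{\frac{n-3}{2}},D_{n+1}\rangle,\qquad \Nef(\A(n))=\langle D_2,D_4,\dots,D_{n-1}\rangle,$$
and if $n$ is even then
$$\Eff(\A(n))=\langle E_1,\dots,E_{\frac{n-2}{2}},D_{n}\rangle,\qquad \Nef(\A(n))=\langle D_2,D_4,\dots,D_{n}\rangle.$$
The sections $T_I$ and $S_1,\dots,S_{\lfloor n/2\rfloor-1}$ generate $\Cox(\A(n))$, and they do so minimally if $n\neq 3$.

For $n=4,5$ the ring $\Cox(\A(n))$ is isomorphic to the homogeneous coordinate ring of the spinor variety $\mathbb{S}_{n+1}\subset\PP^{2^n-1}$.
\end{thm}

These are the generators listed in \cite[Theorem 4.5]{Ma20}, where for $n$ odd $T_{\{1,\dots,n+1\}}$ appears as $S_{\frac{n-1}{2}}$. The exception $n=3$ is not mentioned there but is unavoidable: $\A(3)=\PP^5$, and the quadric $T_{\{1,2,3,4\}}$ must be dropped to get a minimal set.

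The proof in \cite{Ma20} starts from the fact that $\A(n)$ is wonderful, hence spherical by a theorem of D. Luna \cite{Lu96}. After finding the colors and the boundary divisors, it invokes the general results on cones and Cox rings of such varieties in \cite{Br89} and \cite[Section 4.5.4]{ADHL15}, see also \cite{Br07}. It also uses the ideals of the rank loci and the dimension formula for Cox rings. There are two other ways to reach the generators. One lifts standard monomial theory from the closed orbit \cite{CM03}, \cite{BCGM15}. The other goes through Pfaffian ideals, by means of the straightening law \cite{DP76} or the decomposition of $K[z_{i,j}]$ into irreducible representations \cite{AD80}.

We use none of these results. Both cones are computed directly from the expression of a skew-form as a sum of decomposable ones. For the Cox ring we evaluate a polynomial $f$ at
$$\epsilon\,u_1\wedge u_2+\epsilon^2u_3\wedge u_4+\epsilon^3u_5\wedge u_6+\cdots$$
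where the $u_a$ are vectors of indeterminates. A degree count shows that the leading monomial is also that of a product of Pfaffians, and this product automatically vanishes along every rank locus to at least the same order as $f$. We subtract it and repeat.

Several ingredients are borrowed. The charts in Lemma \ref{charts} are of a classical kind, and closely related ones are used in \cite{FMW26}. Taking the lowest power of $\epsilon$ is a concrete version of the filtration by orders of vanishing along the boundary in \cite{DP83}, \cite{CM03}. Repeated subtraction is the subduction algorithm of \cite{RS90}. The correspondence between leading monomials and semistandard tableaux is well known for minors, see \cite[Chapter 14]{MS05}, and \cite{Mi09} for a symmetric analogue of our substitution. The products that we obtain are the standard monomials of \cite{DP76}. The saving comes from the order of the argument. Usually one first proves that standard monomials span, and then deduces which leading monomials occur. Here Lemma \ref{key} restricts the leading monomials directly, and a single subduction then proves spanning for all linear systems at once.

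\subsection*{Organization of the paper}
The ground field $K$ is algebraically closed, of any characteristic. Section \ref{sec1} contains the construction of $\A(n)$ and its charts. The effective and nef cones are determined in Section \ref{sec2}, and the Cox ring in Section \ref{sec3}. We assume only linear algebra and basic facts on divisors and smooth blow-ups.

\section{Coordinates on spaces of complete skew-forms}\label{sec1}
Fix $n\geq 2$ and a basis $e_1,\dots,e_{n+1}$ of $V$, and identify $Z$ with $\sum_{i<j}z_{i,j}\,e_i\wedge e_j$. Set
$$m=\left\lfloor\tfrac{n+1}{2}\right\rfloor,\qquad r=\left\lfloor\tfrac n2\right\rfloor-1,\qquad V_k=\operatorname{span}(e_{2k+1},\dots,e_{n+1}).$$
An element of $\bigwedge^2V$ has rank at most $2h$ exactly when it is a sum of $h$ decomposable elements. These elements therefore define an irreducible variety $\Sec_h\subset\PP(\bigwedge^2V)$, the $h$-secant variety of the Grassmannian of lines, and $\Sec_m$ is the whole space.

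\begin{Construction}\label{con}
Let $\A(n)_0=\PP(\bigwedge^2V)$, and for $1\leq h\leq m-1$ let $\A(n)_h$ be the blow-up of $\A(n)_{h-1}$ along the strict transform of $\Sec_h$. We put $\A(n)=\A(n)_{m-1}$. Let $\pi:\A(n)\to\PP(\bigwedge^2V)$ be the resulting morphism and $H$ the pull-back of the hyperplane class. The symbol $E_h$ stands for the $h$-th exceptional divisor and for its later strict transforms.
\end{Construction}

Whenever vectors $u_1,u_2,\dots$ are given we write $w_k=u_{2k-1}\wedge u_{2k}$.

\begin{Lemma}\label{charts}
The center of the $h$-th blow-up is smooth of codimension $\binom{n+1-2h}{2}$. The variety $\A(n)$ is covered by affine spaces, one for each ordering of the basis. Once the basis is renumbered in that order, the coordinates of the chart are scalars $t_1,\dots,t_{m-1}$ and vectors
$$u_{2k-1}\in e_{2k-1}+V_k,\qquad u_{2k}\in e_{2k}+V_k\qquad (1\leq k\leq m),$$
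the divisor $E_h$ has equation $t_h=0$, and $\pi$ is given by
\begin{equation}\label{omega}
\omega=w_1+t_1w_2+t_1t_2w_3+\dots+t_1\cdots t_{m-1}w_m.
\end{equation}
\end{Lemma}
\begin{proof}
For $a,b\in V_1$ and $\theta\in\bigwedge^2V_1$ we have
\begin{equation}\label{gauss}
e_1\wedge e_2+a\wedge e_2+e_1\wedge b+\theta=(e_1+a)\wedge(e_2+b)+\eta,\qquad \eta=\theta-a\wedge b.
\end{equation}
So $a,b,\eta$ are coordinates on the chart $\{z_{1,2}=1\}$. This is the case $h=1$ of the following claim: $\A(n)_{h-1}$ is covered by charts as in the statement, with coordinates $t_1,\dots,t_{h-1}$, $u_1,\dots,u_{2h}$ and $\eta\in\bigwedge^2V_h$, on which the map to $\PP(\bigwedge^2V)$ is
$$\omega=w_1+t_1w_2+\dots+t_1\cdots t_{h-1}(w_h+\eta).$$
Assume the claim for some $h<m$. If some $t_j$ vanishes then $\rank\omega<2h$. Otherwise $\rank\omega=2h+\rank\eta$, because $u_1,\dots,u_{2h}$ is a basis of a complement of $V_h$. Hence the strict transform of $\Sec_h$ is the linear space $\{\eta=0\}$. Its blow-up is covered by the charts $\eta=t_h\eta'$ in which one coefficient of $\eta'$ equals $1$. Reorder the basis of $V_h$ so that this is the coefficient of $e_{2h+1}\wedge e_{2h+2}$, and apply (\ref{gauss}) to $\eta'$. This gives the claim for $h+1$. For $h=m$ it is the statement, since $\bigwedge^2V_m=0$.
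\end{proof}

Thus $\A(n)$ is smooth, and the first $r$ centers have codimension at least three. If $n$ is even there are no others. If $n$ is odd there is one more, which is a divisor, so the last blow-up is an isomorphism and $E_{m-1}=D_{n+1}$. In both cases $H,E_1,\dots,E_r$ is a basis of $\Pic(\A(n))$.

\section{Divisors on spaces of complete skew-forms}\label{sec2}
Let $R=K[z_{i,j}]=\bigoplus_dR_d$. For $f\in R_d$ and $1\leq h\leq r$ let $v_h(f)$ be the order of vanishing of $\pi^*f$ along $E_h$. The complement of $E_1\cup\dots\cup E_r$ is isomorphic to an open subset of $\PP(\bigwedge^2V)$ whose complement has codimension at least two. Therefore, for all integers $d,a_1,\dots,a_r$,
\begin{equation}\label{sections}
H^0\Big(\A(n),\,dH-\sum_{h=1}^ra_hE_h\Big)=\{f\in R_d\ :\ v_h(f)\geq a_h\text{ for }1\leq h\leq r\}.
\end{equation}
The first $h-1$ blow-ups do not affect a general point of $\Sec_h$, so $v_h(f)$ is the multiplicity of $f$ at such a point. Hence, for $f\neq 0$ and an indeterminate $s$,
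\begin{equation}\label{van}
s^{v_h(f)}\ \text{ divides }\ f(\omega+s\eta)\qquad\text{for all }\omega,\eta\in\textstyle\bigwedge^2V\text{ with }\rank\omega\leq 2h.
\end{equation}
Indeed, this is a closed condition on $\omega$ and it holds for a general $\omega$ of rank $2h$.

We need one formula for Pfaffians. Write $e_I=e_{i_1}\wedge\dots\wedge e_{i_{2k}}$ for $I=\{i_1<\dots<i_{2k}\}$. If $\omega=\sum_j\tau_jw_j$, with arbitrary scalars $\tau_j$ and vectors $u_a$, then
\begin{equation}\label{pf}
\sum_{|I|=2k}\pf_I(\omega)\,e_I=\sum_{j_1<\dots<j_k}\tau_{j_1}\cdots\tau_{j_k}\,w_{j_1}\wedge\dots\wedge w_{j_k}.
\end{equation}
Over $\mathbb{Q}$ both sides equal $\omega^{\wedge k}/k!$. Being a polynomial identity with integer coefficients, the formula holds over any field.

\begin{Lemma}\label{mult}
If $|I|=2k$ then $v_h(\pf_I)=\max(k-h,0)$, and so
$$D_I\sim D_{2k}\sim kH-\sum_{h=1}^r\max(k-h,0)E_h.$$
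For $1\leq k\leq r+1$ the sections $T_I$ with $|I|=2k$ have no common zero. The morphism $\varphi_k:\A(n)\to\PP(\bigwedge^{2k}V)$ that they define equals $[u_1\wedge\dots\wedge u_{2k}]$ on the locus $t_1=\dots=t_{m-1}=0$ of each chart.
\end{Lemma}
\begin{proof}
For $\omega$ as in (\ref{omega}) the right hand side of (\ref{pf}) is
$$t_1^{k-1}t_2^{k-2}\cdots t_{k-1}\,(u_1\wedge\dots\wedge u_{2k}+\rho),$$
where each term of $\rho$ is divisible by $t_k$ and has a factor $w_j\in\bigwedge^2V_k$ with $j>k$. Taking the coefficient of $e_1\wedge\dots\wedge e_{2k}$ gives
$$\pf_{\{1,\dots,2k\}}(\omega)=t_1^{k-1}t_2^{k-2}\cdots t_{k-1}.$$
Any $I$ comes first in some ordering of the basis, so this computes $v_h(\pf_I)$. If $k\leq r+1$ it also shows that each chart is disjoint from one of the $D_I$, and $\varphi_k$ is given on the chart by $[u_1\wedge\dots\wedge u_{2k}+\rho]$.
\end{proof}

\begin{thm}\label{cones}
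We have $\Eff(\A(n))=\langle E_1,\dots,E_r,D_{2m}\rangle$ and $\Nef(\A(n))=\langle D_2,D_4,\dots,D_{2r+2}\rangle$. In both cases the listed classes span the extremal rays.
\end{thm}
\begin{proof}
By Lemma \ref{mult} each list is a basis of $\Pic(\A(n))\otimes\mathbb{R}$. The first consists of effective divisors and the second of base point free divisors. It remains to see that effective, respectively nef, classes have non-negative coordinates in these bases.

Let $f$ be a non-zero element of (\ref{sections}). Choose decomposable $w_1,\dots,w_m$ with $f(\sum w_j)\neq0$, and a monomial occurring in $f(\sum\tau_jw_j)\in K[\tau_1,\dots,\tau_m]$. It has degree $d$. Multiplying any $m-h$ of the $\tau_j$ by $s$ and using (\ref{van}), we see that its degree in these variables is at least $a_h$. Choosing those with the smallest exponents we get $a_h\leq\frac{d(m-h)}{m}$. So all the coefficients on the right of
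$$dH-\sum_{h=1}^ra_hE_h\equiv\frac dmD_{2m}+\sum_{h=1}^r\Big(\frac{d(m-h)}{m}-a_h\Big)E_h$$
are non-negative.

Now let $1\leq k\leq r+1$, so that $2k\leq n$. Let $C_k\subset\A(n)$ be the closure of the following line in a chart:
$$t_1=\dots=t_{m-1}=0,\qquad u_{2k}=e_{2k}+c\,e_{2k+1}\quad(c\in K),\qquad u_a=e_a\ \text{ for }a\neq 2k.$$
Along this line $[u_1\wedge\dots\wedge u_{2j}]$ is constant if and only if $j\neq k$. By Lemma \ref{mult} we have $D_{2k}\cdot C_k>0$, and $D_{2j}\cdot C_k=0$ for the other $j\leq r+1$. Hence a nef class $\sum_{j=1}^{r+1}b_jD_{2j}$ has $b_k\geq 0$.
\end{proof}

\section{On the generators of the Cox ring}\label{sec3}
From now on $u_a=\sum_ix_{a,i}e_i$, for $1\leq a\leq 2m$, are vectors whose entries are indeterminates. We order the monomials of $K[x]=K[x_{a,i}]$ lexicographically, where
$$x_{a,i}>x_{b,j}\quad\text{if }i>j,\text{ or if }i=j\text{ and }a>b.$$

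\begin{Lemma}\label{key}
Fix $a<2m$. Let $F\in K[x]$ be non-zero and invariant under $u_{a+1}\mapsto u_{a+1}+cu_a$ for all $c\in K$. Then its leading monomial $\prod x_{b,i}^{\alpha_{b,i}}$ satisfies
$$\sum_{i\leq j}\alpha_{a+1,i}\ \leq\ \sum_{i<j}\alpha_{a,i}\qquad\text{for all }j.$$
\end{Lemma}
\begin{proof}
Fix $j$, and call $q$ the left hand side and $p$ the right hand side. We first produce a non-zero invariant $G$ which is homogeneous of degree $p$ in $u_a$ and of degree $q$ in $u_{a+1}$.

The substitution adds to each variable at most a multiple of a smaller one. So the leading coefficient of an invariant with respect to its largest variable is again invariant. Taking leading coefficients repeatedly, we remove from $F$ all the variables larger than $x_{a+1,j}$. The other exponents of the leading monomial are unchanged.

The space of invariants is stable under rescaling $u_a$, rescaling $u_{a+1}$, and rescaling the pair $(x_{a,j},x_{a+1,j})$. Passing to the component containing the leading monomial, we may thus assume that our invariant is homogeneous in each of these three sets of variables. Its leading monomial has the largest exponent of $x_{a+1,j}$, and hence the smallest exponent of $x_{a,j}$. So we can divide by $x_{a,j}^{\alpha_{a,j}}$, which is invariant, and the quotient is the required $G$.

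Write $G=G(u_a,u_{a+1})$, omitting the other vectors. For vectors of indeterminates $\xi,\zeta$, invariance and homogeneity give
$$G(\xi+c\zeta,\ \xi)=G(\xi+c\zeta,\ -c\zeta)=(-c)^q\,G(\xi+c\zeta,\ \zeta).$$
As a polynomial in $c$ the first expression has degree at most $p$, while the last is non-zero and divisible by $c^q$. Therefore $q\leq p$.
\end{proof}

Let $\epsilon$ be one more indeterminate and set
$$\Omega=\sum_{k=1}^m\epsilon^k\,u_{2k-1}\wedge u_{2k}.$$
We extend the order to the monomials of $K[\epsilon,x]$: the one with the \textit{smaller} power of $\epsilon$ is the larger, and ties are broken as before. If $f\in R$ is non-zero then so is $f(\Omega)$, since every element of $\bigwedge^2V$ is a value of $\Omega$. Let $\ini(f)$ be the largest monomial of $f(\Omega)$. Then $\ini(fg)=\ini(f)\ini(g)$. By (\ref{pf}), for $I=\{i_1<\dots<i_{2k}\}$ the part of $\pf_I(\Omega)$ of lowest order in $\epsilon$ is $\epsilon^{1+\dots+k}\det(x_{a,i})_{a\leq 2k,\,i\in I}$, whence
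\begin{equation}\label{inpf}
\ini(\pf_I)=\epsilon^{1+\dots+k}\,x_{1,i_1}x_{2,i_2}\cdots x_{2k,i_{2k}}.
\end{equation}

\begin{Proposition}\label{match}
For every non-zero $f\in R_d$ there is a product of Pfaffians $P\in R_d$ such that $\ini(P)=\ini(f)$ and $v_h(P)\geq v_h(f)$ for $1\leq h\leq r$.
\end{Proposition}
\begin{proof}
Let $F\in K[x]$ be the coefficient of the lowest power of $\epsilon$ in $f(\Omega)$. If $a$ is odd then $\Omega$ is unchanged by $u_{a+1}\mapsto u_{a+1}+cu_a$. If $a<2m$ is even then $\Omega$ is unchanged by the simultaneous substitution
$$u_{a+1}\mapsto u_{a+1}+cu_a,\qquad u_{a-1}\mapsto u_{a-1}+\epsilon cu_{a+2},$$
whose second part is trivial modulo $\epsilon$. So Lemma \ref{key} applies to $F$ for every $a<2m$.

By the shape of $\Omega$, the monomial $\ini(f)$ has the same degree $\lambda_k$ in $u_{2k-1}$ and in $u_{2k}$, its degree in $\epsilon$ is $\sum k\lambda_k$, and $\sum\lambda_k=d$. Form an array whose $a$-th row lists the indices $i$ of the factors $x_{a,i}$ of $\ini(f)$, with multiplicity and in weakly increasing order. Suppose that the $\ell$-th entry of row $a+1$ is $j$. By Lemma \ref{key} row $a$ has at least $\ell$ entries smaller than $j$, so its $\ell$-th entry exists and is smaller than $j$. Thus the columns $I_1,I_2,\dots$ of the array start in the first row, have no gaps, and increase strictly. Since rows $2k-1$ and $2k$ both have length $\lambda_k$, each column $I_\ell$ has even length $2k_\ell$, and $\lambda_k$ is the number of $\ell$ with $k_\ell\geq k$.

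Put $P=\prod_\ell\pf_{I_\ell}$. It has degree $\sum k_\ell=\sum\lambda_k=d$, and $\ini(P)=\ini(f)$ by (\ref{inpf}). Lemma \ref{mult} yields
$$v_h(P)=\sum_\ell\max(k_\ell-h,0)=\lambda_{h+1}+\dots+\lambda_m.$$
Finally, replace $u_{2k}$ by $su_{2k}$ for all $k>h$. This multiplies each monomial of $f(\Omega)$ by a power of $s$, whose exponent is at least $v_h(f)$ by (\ref{van}). For $\ini(f)$ the exponent is $\lambda_{h+1}+\dots+\lambda_m$. Hence $v_h(P)\geq v_h(f)$.
\end{proof}

By (\ref{sections}) we may regard $\Cox(\A(n))$ as the subring of the Laurent polynomial ring $R[S_1^{\pm1},\dots,S_r^{\pm1}]$ spanned by the elements $f\prod_hS_h^{-a_h}$ with $f$ homogeneous and $v_h(f)\geq a_h$ for all $h$. Here $S_h$ is the canonical section of $E_h$, and
\begin{equation}\label{T}
T_I=\pf_I\prod_{h=1}^rS_h^{-v_h(\pf_I)}.
\end{equation}

\begin{thm}\label{gen}
The sections $T_I$ and $S_1,\dots,S_r$ generate $\Cox(\A(n))$. If $n\neq 3$ none of them is a polynomial in the others.
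\end{thm}
\begin{proof}
Let $f$ be a non-zero element of the space (\ref{sections}). The product $P$ in Proposition \ref{match} lies in the same space, and for a suitable $c\in K$ either $f-cP=0$ or $\ini(f-cP)<\ini(f)$. As $\ini$ takes finitely many values on $R_d$, it follows that (\ref{sections}) is spanned by the products of Pfaffians that it contains. For such a product $P=\prod_\ell\pf_{I_\ell}$ we have
$$P\prod_hS_h^{-a_h}=\prod_\ell T_{I_\ell}\prod_hS_h^{v_h(P)-a_h},$$
with non-negative exponents. This proves generation.

Minimality is clear for $\A(2)=\PP^2$. Let $n\geq 4$, so that $r\geq 1$, and consider a monomial $T_{I_1}\cdots T_{I_N}\prod_hS_h^{c_h}$ in the generators, with $|I_\ell|=2k_\ell$. If its class is $E_h$ then the coefficient of $H$ forces $N=0$, and the monomial is $S_h$. If its class is $D_{2k}$ then the coefficients of $H$ and $E_1$ give
$$\sum_\ell k_\ell=k,\qquad \sum_\ell(k_\ell-1)-c_1=k-1.$$
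So $N\geq1$ and $N+c_1=1$. Hence $N=1$ and $k_1=k$, and then all the $c_h$ vanish. Thus the only monomials having the class of a generator are generators. Since the $\pf_I$ are linearly independent, no generator is redundant.
\end{proof}

\begin{Remark}
For $f=z_{1,4}z_{2,3}$ we have $\ini(f)=\epsilon^2x_{1,1}x_{1,2}x_{2,3}x_{2,4}$, with columns $\{1,3\}$ and $\{2,4\}$. The procedure stops after three subtractions and returns $f=z_{1,3}z_{2,4}-z_{1,2}z_{3,4}+\pf_{\{1,2,3,4\}}$.
\end{Remark}

Recall that the spinor variety $\mathbb{S}_{n+1}\subset\PP^{2^n-1}$, of dimension $\binom{n+1}{2}$, is the closure of the image of the map $Y\mapsto[1:(\pf_I(Y))_I]$ on skew-symmetric matrices $Y=(y_{i,j})$ of size $n+1$ \cite{Ch54}. Its homogeneous coordinate ring is therefore the subalgebra of the polynomial ring $K[s,y_{i,j}]$ generated by $s$ and the $s\pf_I(Y)$.

\begin{thm}\label{spin}
For $n=4,5$ the ring $\Cox(\A(n))$ is isomorphic to the homogeneous coordinate ring of $\mathbb{S}_{n+1}$.
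\end{thm}
\begin{proof}
Here $r=1$. The elements $s=S_1$ and $y_{i,j}=z_{i,j}/S_1$ are algebraically independent. For $|I|=2k$, formula (\ref{T}) reads $T_I=S_1^{1-k}\pf_I(Z)=s\pf_I(Y)$. By Theorem \ref{gen} the Cox ring is exactly the subalgebra just described.
\end{proof}

\end{document}
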